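\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\title{Kalai's Two-Tree Problem\\and Drawings with Balanced Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\maketitle

\begin{abstract}
Kalai asked when the arcs of a digraph with $n$ vertices and $2n-2$ arcs can be
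split into two spanning trees so that reversing one tree makes the digraph
strongly connected. (Necessary conditions are due to Kalai and to Chudnovsky
and Seymour.)

We give a necessary and sufficient condition. Assign positive slopes to the
arcs so that at every vertex the entering and the leaving slopes have the same
product. The splitting exists if and only if some such assignment admits no
nontrivial drawing in the plane. Hence the question can be decided, and the
trees can be found, in randomized polynomial time.

The proof works for all unimodular matrices, and it determines the dimension of
the set of Radon points of every unimodular point configuration. We also show
that the known necessary conditions are not sufficient, and that the minimal
obstructions are the circuits of a matroid.
\end{abstract}

\section{Introduction}

For undirected graphs, splitting into two spanning trees is a matter of
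counting.

\begin{theorem}[Nash-Williams \cite{NW}, Tutte \cite{Tutte}]\label{thm:NW}
A graph with $n$ vertices and $2n-2$ edges is the union of two spanning trees
if and only if any $k\ge1$ of its vertices span at most $2k-2$ edges.
\end{theorem}

We study a directed version, for which counting is not enough. Digraphs
$G=(V,E)$ are finite and may have parallel arcs. The words ``connected,''
``bridge'' and ``tree'' refer to the underlying undirected graph. For
$A\subseteq E$ we write $c(A)$ for the number of components of $(V,A)$, and
$\one_A$ for the characteristic vector of~$A$.

\begin{definition}[Strong partitions; splits]
An ordered partition $(A,B)$ of $E$, with empty parts allowed, is
\emph{strong} if reversing all arcs in $B$ turns $G$ into a strongly connected
digraph. It is a \emph{split} if $A$ and $B$ are both spanning trees.
\end{definition}

\subsection{The two-tree problem}

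\begin{problem}[Kalai; see B\'ar\'any and Kalai {\cite[Sect.~5]{BK}}]
\label{prob}
Which digraphs with $n$ vertices and $2n-2$ arcs have a strong split?
\end{problem}

Three necessary conditions are recorded in \cite{BK}:
\begin{enumerate}
\item[(N1)] $G$ has a split.
\item[(N2)] No cut of $G$ consists of just two arcs with opposite directions.
\item[(N3)] $G$ has no induced cycle whose arcs alternate in direction and
whose vertices all have degree~$3$ and are neither sources nor sinks.
\end{enumerate}
Kalai had conjectured that (N1) and (N2) suffice. Chudnovsky and Seymour
refuted this by finding~(N3). To our knowledge neither a characterization nor
an efficient algorithm has been given. Splits are easy to find, and so are
strong partitions; the difficulty is to get both properties at once.

\subsection{Drawings with balanced slopes}

\begin{definition}[Balanced slopes; drawings]
A vector $y\in\R_{>0}^E$ of \emph{slopes} is \emph{balanced} if
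\[
\prod_{e\text{ enters }u}y_e\ =\ \prod_{e\text{ leaves }u}y_e
\qquad\text{for every }u\in V.
\]
A \emph{$y$-drawing} is a map $p:V\to\R^2$ such that for every arc $e$ from $u$
to $u'$ the vector $p(u')-p(u)$ is a real multiple of $(1,y_e)$, possibly zero.
The $y$-drawings form a vector space $\mathcal D(y)$. It contains the
two-dimensional space of constant maps, which we call \emph{trivial} drawings.
\end{definition}

Our main result is the following identity, which holds for any number of arcs.
It is proved in Sections \ref{sec:torus} and~\ref{sec:trees}.

\begin{theorem}\label{thm:main}
For every connected digraph without bridges,
\[
\min_{(A,B)\ \mathrm{strong}}\big(c(A)+c(B)\big)
\ \ =\ \ \min_{y\ \mathrm{balanced}}\ \dim\mathcal D(y).
\]
\end{theorem}

If there are $2n-2$ arcs, then $c(A)+c(B)=2$ says that $(A,B)$ is a split. This
leads to our answer to Problem~\ref{prob}.

\begin{theorem}[Two-Tree Theorem]\label{thm:twotrees}
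Let $G$ be a digraph with $n\ge2$ vertices and $2n-2$ arcs. Then exactly one of
the following holds:
\begin{enumerate}
\item[\rm(i)] $G$ has a strong split.
\item[\rm(ii)] For every balanced $y$ there is a nontrivial $y$-drawing of $G$.
\end{enumerate}
Moreover, a randomized polynomial-time algorithm finds a strong split with
probability at least~$\frac12$ whenever there is one.
\end{theorem}

In particular the decision problem lies in $\mathsf{RP}$, so it is not
$\mathsf{NP}$-complete unless $\mathsf{NP}=\mathsf{RP}$. Condition~(ii) is the
identical vanishing of one explicit determinant; a combinatorial form of it is
given in Corollary~\ref{cor:count}. We do not obtain a deterministic
polynomial-time algorithm, nor a list of forbidden configurations.

\begin{example}
Suppose that a cut consists of two arcs $e,f$ with opposite directions.
Multiplying the balance equations over one side of the cut gives $y_e=y_f$. So
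we get a nontrivial drawing by placing one side at $(0,0)$ and the other one at
$(1,y_e)$. This explains~(N2).
\end{example}

\begin{remark}
If the word ``balanced'' is dropped, then (ii) says that $G$ has no split at
all. This is the classical determinantal description of unions of two spanning
trees; see Whiteley~\cite{Whiteley}. It is also easy to see that (i) excludes
(ii): a strong split yields balanced slopes that make one tree almost vertical
and the other one almost horizontal. The converse is the substantial direction.
Its proof shows that a certain rational function has no poles and tends to zero
at infinity.
\end{remark}

The closest earlier result that we know of is due to Bernstein
\cite{Bernstein}. Using the tropical Grassmannian, he proved that a bipartite
graph is independent in the algebraic matroid of matrices of rank two if and
only if it has an acyclic orientation without alternating closed trails; see
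also~\cite{BDGGL}. His theorem, like ours, equates an algebraic rank condition
with the existence of a good orientation. Algebraic tests of a related kind
were developed by B.~and C.~Szegedy for ear decompositions \cite{SS}, and by
C.~Szegedy for acyclic orientations with parity constraints \cite{Szegedy}. The
idea of analyzing a function on the chambers of an arrangement by its jumps
across the walls goes back to Varchenko and Gelfand~\cite{VG}.

\subsection{How large is the set of Radon points?}

Problem~\ref{prob} comes from convexity. For a finite set $S\subset\R^d$, let
$T_r(S)$ be the set of points that lie in the convex hulls of $r$ disjoint
subsets of $S$. The dimensions of these sets, with $\dim\emptyset=-1$, are the
subject of Kalai's cascade conjecture; see \cite{Kalai,BK,Soberon}. The first
one that is not evident is the dimension of the set $T_2(S)$ of \emph{Radon
points}, which is in general a union of exponentially many polytopes.

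Call an affinely spanning set $S=\{p_1,\dots,p_N\}\subset\R^d$
\emph{unimodular} if all $d$-simplices with vertices in $S$ have the same
volume. Examples are the subsets of the vertex set of a product of two
simplices, taken in their affine hulls. These correspond to bipartite graphs.

\begin{theorem}\label{thm:radon}
Let $S\subset\R^d$ be unimodular, and let $X$ be the matrix with columns
$(p_i,1)$. Then
\[
\dim T_2(S)\ =\
\max_{v\in\ker X}\ \rank\begin{pmatrix}X\\ X\diag(e^{v_1},\dots,e^{v_N})
\end{pmatrix}\ -\ d-2 .
\]
For rational $S$ this number can be computed in randomized polynomial time.
\end{theorem}

This is proved in Section~\ref{sec:radon}, after the algorithms of
Section~\ref{sec:alg}.

\subsection{Minimal obstructions}

In Section~\ref{sec:obs} we construct infinitely many digraphs that satisfy
(N1), (N2) and (N3) but have no strong split. The first of them has eight
vertices. We then show that the minimal sets of arcs that obstruct a strong
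split, of whatever shape, satisfy the circuit axioms of a matroid.

\section{Reduction to a rational function}\label{sec:torus}

This section contains the core of the argument; it does not involve graphs.
The functions $\sign$, $\exp$, $\coth$ and $|\cdot|$ are applied to vectors
entry by entry.

\begin{definition}[Unimodular matrices; sign vectors]
An integer matrix of full rank is \emph{unimodular} if all its maximal minors
lie in $\{0,\pm1\}$.

Let $K$ be a unimodular $N\times m$ matrix of rank $m$ whose rows
$\ell_1,\dots,\ell_N$ are nonzero. (For $m=0$ this forces $N=0$.) A vector
$w\in\R^m$ is \emph{regular} if $Kw$ has no zero entry. In this case
$\sign(Kw)\in\{\pm1\}^N$ is a \emph{sign vector of~$K$}.
\end{definition}

Throughout the section $K$ denotes such a matrix. Its sign vectors correspond
to the chambers of the arrangement of the hyperplanes $\ell_iw=0$.

\begin{theorem}\label{thm:chambers}
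For every real matrix $\Phi$ with $N$ columns,
\[
\max_{w\ \mathrm{regular}}\rank\big(\Phi\diag(\sign Kw)\,K\big)
\ \ =\ \
\max_{w\ \mathrm{regular}}\rank\big(\Phi\diag(\coth Kw)\,K\big).
\]
\end{theorem}

The right-hand side is an algebraic quantity. For variables
$t=(t_1,\dots,t_m)$ and $a\in\Z^m$ write $t^a=t_1^{a_1}\cdots t_m^{a_m}$, and
define a vector of rational functions by
\[
s_K(t)\ :=\ \Big(\frac{t^{\ell_i}+1}{t^{\ell_i}-1}\Big)_{1\le i\le N}.
\]
Then $s_K(\exp 2w)=\coth Kw$ for regular $w$. The points $\exp 2w$ fill a
nonempty open subset of~$\R^m$, so the right-hand side is the rank of
$\Phi\diag(s_K(t))K$ over the field $\R(t)$.

\subsection{Crossing a wall}

For the induction we need a slightly larger class of determinants.

\begin{definition}[$K$-determinants]
A \emph{$K$-determinant} is a polynomial in $s=(s_1,\dots,s_N)$ of the form
\[
P(s)\ =\ \det\big[\,Q\ \big|\ \Phi\diag(s)K\,\big],
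\]
where $\Phi$ is a real $h\times N$ matrix and $Q$ is a real $h\times(h-m)$
matrix, for some $h\ge m$.
\end{definition}

We may replace $K$ by $KU$ for any $U\in GL_m(\Z)$. This keeps the set of sign
vectors, multiplies each $K$-determinant by $\det U=\pm1$, and changes $s_K(t)$
by an invertible monomial substitution.

\begin{lemma}\label{lem:wall}
Let $I\subseteq\{1,\dots,N\}$ index a maximal family of mutually proportional
rows of~$K$, and list these rows first. After replacing $K$ by a suitable $KU$,
all entries of $K$ lie in $\{0,\pm1\}$ and
\[
K=\begin{pmatrix}\sigma&0\\ b&K'\end{pmatrix},
\]
where $\sigma\in\{\pm1\}^I$ and $b$ are column vectors, and $K'$ is unimodular
of rank $m-1$ without zero rows. Furthermore:
\begin{enumerate}
\item[\rm(a)] If $\eps'$ is a sign vector of $K'$, then $(\sigma,\eps')$ and
$(-\sigma,\eps')$ are sign vectors of $K$. Every pair of chambers with a common
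facet in the hyperplane $w_1=0$ arises in this way.
\item[\rm(b)] For every $K$-determinant $P$ there are a $K'$-determinant $P_I$
and a polynomial $R_I$ such that
\begin{equation}\label{eq:jump}
P(\tau\sigma,s')\ =\ \tau\,P_I(s')+R_I(s')
\end{equation}
holds identically in the scalar $\tau$ and in $s'=(s_i)_{i\notin I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ linearly independent rows, the first of them in $I$. They form a
matrix of determinant $\pm1$; let $U$ be its inverse. The new matrix $K$
contains an identity matrix, so each of its entries is, up to sign, a maximal
minor or zero. The rows in $I$ are exactly those that vanish outside the first
column. This gives the block form, and shows that $K'$ has rank $m-1$ and no
zero row. Adding one row from $I$ turns a maximal minor of $K'$ into one of
$K$, up to sign. So $K'$ is unimodular.

(a) The facets of chambers in the hyperplane $w_1=0$ are the chambers of $K'$.
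If $w'$ is regular for $K'$ and $\delta>0$ is small, then $(\pm\delta,w')$ has
sign vector $(\pm\sigma,\sign K'w')$.

(b) Let $\Phi'$ consist of the columns of $\Phi$ outside $I$, and let
$s=(\tau\sigma,s')$. Since $\sigma_i^2=1$, we have
\[
\Phi\diag(s)K\ =\
\big[\ \tau\,\Phi\one_I+\Phi'\diag(s')b\ \ \big|\ \ \Phi'\diag(s')K'\ \big].
\]
The determinant is linear in the first of these columns. This gives
\eqref{eq:jump} with
\begin{equation}\label{eq:PI}
P_I(s')\ =\ \det\big[\,Q\ \big|\ \Phi\one_I\ \big|\ \Phi'\diag(s')K'\,\big].
\qedhere
\end{equation}
\end{proof}

Thus a single polynomial $P_I$ governs both the jump of $P(\sign Kw)$ and the
pole of $P(\coth Kw)$ along the hyperplane. We now exploit this.

\subsection{The vanishing criterion}

\begin{proposition}\label{prop:vanish}
A $K$-determinant $P$ vanishes on all sign vectors of $K$ if and only if the
rational function $F(t):=P(s_K(t))$ is zero.
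\end{proposition}

\begin{proof}
For regular $w$ we have
\begin{equation}\label{eq:limit}
\lim_{\lambda\to+\infty}F(\exp 2\lambda w)\ =\
\lim_{\lambda\to+\infty}P(\coth \lambda Kw)\ =\ P(\sign Kw).
\end{equation}
This proves the ``if'' part. For the converse we use induction on $m$. If
$m=0$, then $P$ and $F$ are the same constant. So let $m\ge1$, and assume that
$P$ vanishes on all sign vectors.
\medskip

\noindent\emph{Step 1: $F$ is a Laurent polynomial.}
The ring $\Lambda=\R[t_1^{\pm1},\dots,t_m^{\pm1}]$ has unique factorization.
The denominator of $F$, in lowest terms, divides a product of powers of the
elements $t^{\ell_i}-1$. We show that each of these elements is prime and does
not divide the denominator.

Fix a row, let $I$ be its class, and choose coordinates as in
Lemma~\ref{lem:wall}. For $i\in I$ the element $t^{\ell_i}-1$ equals $t_1-1$ up
to a unit, so it is prime. Let $\mathcal O\subset\R(t)$ be the ring of fractions
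whose denominators are not divisible by $t_1-1$. We have
\[
s_K(t)=\big(\tau\sigma,\ s'(t)\big)\qquad\text{with}\qquad
\tau=\frac{t_1+1}{t_1-1}.
\]
Since $K'$ has no zero row, the entries of $s'(t)$ lie in $\mathcal O$, and
setting $t_1=1$ turns $s'(t)$ into $s_{K'}(t_2,\dots,t_m)$.

By Lemma~\ref{lem:wall}, every sign vector $\eps'$ of $K'$ satisfies
\[
2P_I(\eps')\ =\ P(\sigma,\eps')-P(-\sigma,\eps')\ =\ 0 .
\]
The induction hypothesis gives $P_I(s_{K'}(t_2,\dots,t_m))=0$. Hence
$P_I(s'(t))$ is divisible by $t_1-1$ in $\mathcal O$, and
\[
F\ =\ \frac{t_1+1}{t_1-1}\,P_I(s'(t))+R_I(s'(t))\ \in\ \mathcal O .
\]
As the row was arbitrary, $F\in\Lambda$.
\medskip

\noindent\emph{Step 2: $F$ is zero.}
Otherwise write $F=\sum_{a\in\mathcal A}f_at^a$, with a finite nonempty set
$\mathcal A\subset\Z^m$ and all $f_a\ne0$. Choose a regular $w$ for which the
numbers $\langle a,w\rangle$, $a\in\mathcal A$, are distinct. After replacing
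$w$ by $-w$ if necessary, the largest of them is nonnegative. Then
\[
F(\exp2\lambda w)\ =\ \sum_{a\in\mathcal A}f_a\,e^{2\lambda\langle a,w\rangle}
\]
does not tend to $0$ as $\lambda\to+\infty$. This contradicts \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chambers}]
Since $\coth\lambda Kw$ tends to $\sign Kw$, the left-hand side is at most the
right-hand side.

Conversely, let $s=\coth Kw$, and let $r$ be the rank of $\Phi\diag(s)K$. No
entry of $s$ is zero, so $\diag(s)K$ has rank $m$. Thus we can form an
$m\times N$ matrix $\tilde\Phi$ from $r$ rows of $\Phi$ and $m-r$ unit vectors
such that $\tilde\Phi\diag(s)K$ is nonsingular. By
Proposition~\ref{prop:vanish}, with $Q$ empty, $\tilde\Phi\diag(\eps)K$ is
nonsingular for some sign vector $\eps$. Then $\Phi\diag(\eps)K$ has $r$
independent rows.
\end{proof}

\begin{example}
Unimodularity cannot be dropped. Let $K$ have the six rows $e_1,e_2,e_3$ and
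$e_i+e_j$ for $1\le i<j\le3$. Just one maximal minor lies outside $\{0,\pm1\}$;
it equals $\pm2$. Let $\Phi$ have the three rows $v\mapsto v_i+v_j-v_{ij}$.
Then the rows of $\Phi\diag(s)K$ are
\[
(s_i-s_{ij})\,e_i+(s_j-s_{ij})\,e_j .
\]
If $s=\sign Kw$ and $|w_j|$ is maximal, then column $j$ vanishes. But for
$s=\coth Kw$ with $w=(1,1,1)$ we get a nonzero multiple of the vertex-edge
incidence matrix of a triangle, which is nonsingular.
\end{example}

\section{Strong partitions and drawings}\label{sec:trees}

We now translate Theorem~\ref{thm:chambers}. For a real matrix $X$ with columns
$x_1,\dots,x_N$ and a vector $a\in\R^N$ put
\[
M(a)\ :=\ \begin{pmatrix}X\\X\diag(a)\end{pmatrix},
\]
and let $X_A$ denote the submatrix of $X$ with the columns in $A$.

\begin{lemma}\label{lem:ranks}
Let the columns of $K$ form a basis of $\ker X$.
\begin{enumerate}
\item[\rm(a)] $\rank M(a)=\rank X+\rank\big(X\diag(a)K\big)$ for every
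$a\in\R^N$.
\item[\rm(b)] $\rank M(\one_A-\one_B)=\rank X_A+\rank X_B$ for every partition
$(A,B)$ of $\{1,\dots,N\}$.
\item[\rm(c)] $\rank M(\coth v)=\rank M(\exp 2v)$ if $v$ has no zero entry.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $M(a)$ consists of the vectors $Kw$ with $X\diag(a)Kw=0$.

(b) Apply the invertible map $(\xi,\eta)\mapsto(\xi+\eta,\xi-\eta)$ to all
columns. They become $(2x_i,0)$ for $i\in A$ and $(0,2x_i)$ for $i\in B$.

(c) Let $y=\exp2v$. The invertible map $(\xi,\eta)\mapsto(\eta-\xi,\eta+\xi)$
sends $(x_i,y_ix_i)$ to $(y_i-1)\big(x_i,\coth(v_i)\,x_i\big)$, and $y_i\neq1$.
\end{proof}

\subsection{The general case}

Let $G$ be connected and bridgeless, with $n$ vertices. Fix a root vertex, and
let $X$ be the incidence matrix of $G$ with the row of the root deleted. Then
$\rank X_A=n-c(A)$ for all $A\subseteq E$, and $\ker X$ is the space of
circulations. Let the columns of $K$ be the signed fundamental cycles of a
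spanning tree. They form a basis of $\ker X$. All minors of $K$ lie in
$\{0,\pm1\}$ (see \cite[Chap.~19]{Schrijver}), and $K$ has no zero row because
there is no bridge.

\begin{lemma}\label{lem:strong}
A partition $(A,B)$ is strong if and only if $\one_A-\one_B$ is a sign vector
of~$K$.
\end{lemma}

\begin{proof}
After reversing $B$, the claim is that a connected digraph is strongly
connected if and only if it has a circulation that is positive on every arc. If
it is strongly connected, add up directed cycles through all arcs. Otherwise
there is a nonempty cut whose arcs all have the same direction, and a
circulation sums to zero on this cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The balanced vectors are exactly the vectors $y=\exp2Kw$ with $w\in\R^m$. A map
$V\to\R^2$ that sends the root to the origin is given by two coordinate vectors
$\alpha,\beta\in\R^{n-1}$. It is a $y$-drawing if and only if
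$\langle\beta,x_e\rangle=y_e\langle\alpha,x_e\rangle$ for every arc $e$, that
is, if $(\beta,-\alpha)$ lies in the left kernel of $M(y)$. Adding the two
translations, we get
\begin{equation}\label{eq:dim}
\dim\mathcal D(y)\ =\ 2n-\rank M(y).
\end{equation}
The maximum of $\rank M(\exp2Kw)$ is attained on an open set, and hence at a
regular~$w$. Therefore
\begin{eqnarray*}
\max_{y\ \mathrm{balanced}}\rank M(y)
&\stackrel{\rm(i)}=& n-1+\max_{w\ \mathrm{regular}}
   \rank\big(X\diag(\coth Kw)K\big)\\
&\stackrel{\rm(ii)}=& n-1+\max_{w\ \mathrm{regular}}
   \rank\big(X\diag(\sign Kw)K\big)\\
&\stackrel{\rm(iii)}=& \max_{(A,B)\ \mathrm{strong}}\big(2n-c(A)-c(B)\big).
\end{eqnarray*}
Here (i) is Lemma~\ref{lem:ranks}(c) and (a), (ii) is
Theorem~\ref{thm:chambers}, and (iii) follows from Lemma~\ref{lem:ranks}(a)
and~(b) together with Lemma~\ref{lem:strong}. Now compare with \eqref{eq:dim}.
\end{proof}

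\subsection{The case of $2n-2$ arcs}

\begin{proof}[Proof of the alternative in Theorem~\ref{thm:twotrees}]
If $G$ is disconnected or has a bridge $e$, then it has no split. It also has
nontrivial drawings: place one component, or one side of the bridge, at a
suitable point other than the origin (at $(1,y_e)$ in the second case), and the
remaining vertices at the origin.

In all other cases Theorem~\ref{thm:main} applies. Two disjoint connected
spanning subgraphs with $2n-2$ arcs in total are trees. So (i) says that the
common minimum is $2$, while (ii) says that it is greater than~$2$.
\end{proof}

The criterion can also be stated by counting. The \emph{sign} $\sgn(A,B)$ of a
split is the determinant of the matrix whose column $e$ is $(x_e,0)$ for
$e\in A$ and $(0,x_e)$ for $e\in B$; it equals $\pm1$. Call two splits $(A,B)$
and $(A',B')$ \emph{equivalent} if $\one_B-\one_{B'}$ is orthogonal to all
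circulations, that is, if it is the vector of differences of a potential on the
vertices.

\begin{corollary}\label{cor:count}
A digraph with $n\ge2$ vertices and $2n-2$ arcs has a strong split if and only
if the signs in some equivalence class of splits have a nonzero sum. In
particular, it suffices that some class has an odd number of members.
\end{corollary}

\begin{proof}
We may assume that there is a split, so $G$ is connected and bridgeless.
Substitute $y_e=t^{\ell_e}$, and expand each column of $M(y)$ as
$(x_e,0)+y_e(0,x_e)$. This gives
\begin{equation}\label{eq:expand}
\det M(y)\ =\ \sum_{(A,B)\ \mathrm{split}}\sgn(A,B)\ t^{\sum_{e\in B}\ell_e}.
\end{equation}
Two splits contribute to the same monomial if and only if they are equivalent.
So the claim follows from \eqref{eq:dim} and the alternative just proved.
\end{proof}

A strong split $(A,B)$ is alone in its class. Indeed, if a circulation $v$ is
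positive on $A$ and negative on $B$, then $B$ is the only set of arcs on which
the sum of $v$ is minimal. The content of the corollary is that in the absence
of strong splits \emph{all} classes cancel.

\section{Finding the trees}\label{sec:alg}

We use the Schwartz--Zippel lemma \cite{Schwartz,Zippel}: if the coordinates of
a point are chosen independently and uniformly from a set of $q$ field
elements, then a nonzero polynomial of degree $\delta$ vanishes there with
probability at most $\delta/q$. Write $\ell_i=\ell_i^+-\ell_i^-$ for the
decomposition of a row into its positive and negative parts.

Existence is decided by a single determinant. Let $G$ be connected and
bridgeless with $2n-2$ arcs, so that $m=n-1$. Multiplying column $e$ of $M(y)$
by $t^{\ell_e^-}$ turns \eqref{eq:expand} into an integer polynomial of degree
at most $2m^2$. If there is no strong split, this polynomial is zero. If there
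is one, it has a coefficient $\pm1$, so it is nonzero over every field. Thus one
evaluation at a random point over a field with at least $4m^2$ elements detects
a strong split with probability at least~$\frac12$, using $O(n^3)$ field
operations.

To construct the split we follow the induction of Section~\ref{sec:torus}.

\begin{proposition}\label{prop:alg}
Let $K$ be as in Section~\ref{sec:torus}, and let $\Phi$ be a rational matrix
with $N$ columns. In randomized polynomial time one can find a sign vector
$\eps$ of $K$ which, with probability at least~$\frac12$, maximizes
$\rank(\Phi\diag(\eps)K)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wall} we may assume that $K$ has entries in $\{0,\pm1\}$.
\medskip

\noindent\emph{Step 1: Testing a determinant.}
Call a $K$-determinant $P$ \emph{live} if it is nonzero on some sign vector.
Each variable $s_i$ enters the defining matrix with a coefficient matrix of rank
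at most one, so $P$ is affine in $s_i$. Put
$\Delta=\prod_i(t^{\ell_i^+}-t^{\ell_i^-})$. Then $\Delta$ and
$\Delta\cdot P(s_K(t))$ are polynomials of degree at most $Nm$. By
Proposition~\ref{prop:vanish}, the second one is nonzero exactly if $P$ is live.

Choose $t\in\{1,\dots,q\}^m$ at random. Accept $P$ if $\Delta(t)\ne0$ and
$P(s_K(t))\ne0$, computing in exact rational arithmetic. An accepted
determinant is always live, and a live one is rejected with probability at most
$2Nm/q$.
\medskip

\noindent\emph{Step 2: Descending through walls.}
Given a live $P$ with rational data, we compute an integer vector $v=Kw$ with
$0<|v_i|<2^m$ for all $i$ and $P(\sign v)\ne0$. For $m=0$ there is nothing to
do. Otherwise test the determinants $P_I$ from \eqref{eq:PI}, for all classes
$I$. Assume for the moment that all tests are answered correctly.

If no $P_I$ is live, then by Lemma~\ref{lem:wall} the polynomial $P$ has the
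same value on any two adjacent chambers. So it is nonzero on every sign vector.
We take $w=(1,2,4,\dots,2^{m-1})$, which is regular since the entries of $K$
lie in $\{0,\pm1\}$.

If $P_I$ is live, we use the coordinates of Lemma~\ref{lem:wall} and compute
recursively a vector $v'=K'w'$ for $P_I$. The vectors
\[
K\binom{\pm1}{2w'}\ =\ \big(\pm\sigma,\ 2v'\pm b\big)
\]
have the signs $(\pm\sigma,\sign v')$ and satisfy the required bounds. By
\eqref{eq:jump}, the values of $P$ on these two sign vectors differ by
$2P_I(\sign v')\ne0$. So one of the two vectors will do.

There is one recursive call on each level, and there are at most $Nm$ tests in
all. The matrices $K'$ have entries in $\{0,\pm1\}$, and each new column of $Q$
is a sum of columns of $\Phi$. Hence the running time is polynomial in the
input size and $\log q$.
\medskip

\noindent\emph{Step 3: The maximal rank.}
Choose $t$ at random as in Step~1. Consider a $K$-determinant
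$\det(\tilde\Phi\diag(s)K)$ that witnesses the maximal rank $r$, as in the proof
of Theorem~\ref{thm:chambers}. Applying Step~1 to it shows that, except with
probability at most $2Nm/q$, the matrix $\Phi\diag(s_K(t))K$ is defined and has
rank~$r$. By Gaussian elimination we then find such a matrix $\tilde\Phi$, and we
apply Step~2 to its determinant. The resulting sign vector has rank $r$.

For $q=4Nm(Nm+1)$ the probability that any random choice fails is at most
$\frac12$. If the computation cannot proceed, we output the sign vector of
$(1,2,\dots,2^{m-1})$.
\end{proof}

With $\Phi=X$ we obtain a strong partition that minimizes $c(A)+c(B)$. This
completes the proof of Theorem~\ref{thm:twotrees}. For digraphs with any number
of arcs, the same algorithm finds a strong partition into two connected
spanning subgraphs, or into two forests, whenever there is one.

\section{The dimension of the set of Radon points}\label{sec:radon}

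\begin{proof}[Proof of Theorem~\ref{thm:radon}]
If $\ker X=0$, both sides equal $-1$. So assume that $\ker X\ne0$.

Renumber the points so that the first $d+1$ are affinely independent. Row
operations bring $X$ into the form $[\,\mathrm{Id}\mid C\,]$. Since all
$d$-simplices have the same volume, the maximal minors of this matrix, and hence
all minors of $C$, lie in $\{0,\pm1\}$. So $K=\binom{-C}{\mathrm{Id}}$ is
unimodular, and its columns form a basis of $\ker X$.

Delete the zero rows of $K$ and the corresponding columns of $X$, and call the
results $K_0$ and~$X_0$. The columns of $K_0$ form a basis of $\ker X_0$, and
$X\diag(a)K=X_0\diag(a_0)K_0$, where $a_0$ is the restriction of $a$.

A point $p$ lies in $T_2(S)$ if and only if $(p,1)=Xv^+=Xv^-$ for two
nonnegative vectors $v^+,v^-$ with disjoint supports. Therefore the cone over
$T_2(S)\times\{1\}$ is
\[
\big\{X|v|\,:\,v\in\ker X\big\}\ =\ \big\{X_0|K_0w|\,:\,w\in\R^m\big\}.
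\]
On the closed chamber with sign vector $\eps$, the map $w\mapsto X_0|K_0w|$ is
the linear map $X_0\diag(\eps)K_0$. Chambers are full-dimensional, so
\begin{eqnarray*}
\dim T_2(S)+1
&=&\max_{w\ \mathrm{regular}}\rank\big(X_0\diag(\sign K_0w)K_0\big)\\
&=&\max_{w\ \mathrm{regular}}\rank\big(X_0\diag(\coth K_0w)K_0\big)\\
&=&\max_{w\in\R^m}\rank\big(X\diag(\exp 2Kw)K\big),
\end{eqnarray*}
by Theorem~\ref{thm:chambers} and by Lemma~\ref{lem:ranks}(a) and (c) for
$X_0$. Lemma~\ref{lem:ranks}(a) for $X$, which has rank $d+1$, now gives the
formula. The maximum is computed by Proposition~\ref{prop:alg}.
\end{proof}

\section{Obstructions}\label{sec:obs}

\subsection{Double wheels}

\begin{definition}[Double wheels]
For $k,l\ge2$, the \emph{double wheel} $G_{k,l}$ consists of two cycles
\[
z\,a_1a_2\cdots a_{2k-1}\qquad\text{and}\qquad z\,b_1b_2\cdots b_{2l-1}
\]
that share only the vertex $z$, and of a hub $o$ that is joined by a
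\emph{spoke} to each $a_i$ and each $b_j$. Along each cycle the arcs alternate
in direction. Both arcs of the first cycle at $z$ enter $z$, and both arcs of
the second cycle at $z$ leave it. The spokes at $a_i$ for odd $i$ and at $b_j$
for even $j$ leave~$o$. All other spokes enter $o$.
\end{definition}

There are $n=2k+2l$ vertices and $2n-2$ arcs. At each $a_i$ and each $b_j$,
either both cycle arcs enter and the spoke leaves, or the other way round.

\begin{proposition}
Every double wheel satisfies {\rm(N1)}, {\rm(N2)} and {\rm(N3)}, but has no
strong split.
\end{proposition}

\begin{proof}
The vertices of degree $3$ induce two paths, so (N3) holds. For (N2), consider
the side $Z$ of a cut that does not contain $o$. If $Z=\{z\}$ or
$Z=V\setminus\{o\}$, the cut has at least four arcs. Otherwise it contains a
spoke and at least two arcs of $G_{k,l}-o$, which is $2$-edge-connected.

Now color the arcs red and blue, alternately along each of the two cycles. In
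either color, the components of $G_{k,l}-o$ are single arcs $a_ia_{i+1}$ and
$b_jb_{j+1}$, together with one path $a_i\,z\,b_j$ in which $i$ and $j$ are odd.
The coloring is a split if and only if each of these components has exactly one
spoke of its own color. This means that consecutive spokes along
$a_1,\dots,a_{2k-1}$ and along $b_1,\dots,b_{2l-1}$ have different colors, and
that the odd spokes of the first cycle differ in color from the odd spokes of
the second one. Equivalently, the spokes leaving $o$ have one color, and those
entering $o$ have the other. So (N1) holds. But in each of these splits the
reversal makes $o$ a source or a sink.

In any other split, the two cycle arcs at some $a_i$ or $b_j$ have the same
color. Both trees meet this vertex, so its spoke has the other color. Then the
reversal makes this vertex a source or a sink.
\end{proof}

\subsection{The matroid of obstructions}

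Let $G$ be connected and bridgeless.

\begin{definition}[Obstructions]
A set $W\subseteq E$ is an \emph{obstruction} if for every strong partition
$(A,B)$ at least one of the sets $A\cap W$ and $B\cap W$ contains a cut of~$G$.
\end{definition}

For example, a cut that violates (N2) is an obstruction. A digraph with $2n-2$
arcs has a strong split if and only if $E$ is not an obstruction, that is, if it
has no obstruction at all.

\begin{theorem}
The inclusion-minimal obstructions of $G$ are the circuits of a matroid on $E$.
It is represented over $\R(t)$ by the rows of
$\big[\,K\ \big|\ \diag(s_K(t))K\,\big]$.
\end{theorem}

\begin{proof}
Fix $W\subseteq E$. Let $K_W$ and $L(s)$ consist of the rows in $W$ of $K$ and
of $[\,K\mid\diag(s)K\,]$, respectively. Let the rows of $\Phi$ form a basis of
the row vectors $\mu\in\R^E$ that are supported in $W$ and satisfy $\mu K=0$.
The left kernel of $L(s)$ consists of those $\mu$ for which also
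$\mu\diag(s)K=0$. Thus
\[
\rank L(s)\ =\ \rank K_W+\rank\big(\Phi\diag(s)K\big).
\]
By Theorem~\ref{thm:chambers} and Lemma~\ref{lem:strong}, the rows of
$L(s_K(t))$ are independent if and only if the rows of $L(\one_A-\one_B)$ are
independent for some strong partition $(A,B)$.

By Lemma~\ref{lem:ranks}(b), applied to the transpose of $K_W$, the latter says
that each of $K_{A\cap W}$ and $K_{B\cap W}$ has independent rows. A set of rows
of $K$ is dependent exactly if the corresponding set of arcs contains a cut. So
the dependent sets of the matroid are precisely the obstructions.
\end{proof}

\begin{corollary}
If $W_1\ne W_2$ are minimal obstructions and $e\in W_1\cap W_2$, then
$(W_1\cup W_2)\setminus\{e\}$ is again an obstruction.\qed
\end{corollary}

\end{document}
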